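# A short proof of the Gehér–Šemrl theorems on coexistence of effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehér and Šemrl described the bijections of a Hilbert space effect algebra that preserve coexistence in both directions. They also determined when two effects coexist with the same effects. We give short proofs of both theorems, with one argument for all dimensions, from two to non-separable. Apart from textbook operator theory, we use only Wigner's theorem. The main new tool is that strength functions of pairwise non-proportional positive operators are linearly independent. The method also answers two questions of Gehér and Šemrl.

## 1. Introduction

Let $H$ be a complex Hilbert space with $\dim H\ge2$, not necessarily separable. Let $\mathcal E=\{A:0\le A\le I\}$ be its set of *effects*, and put $A^\perp=I-A$. Effects $A,B$ *coexist*, written $A\sim B$, if there are effects $E,F,G$ with
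$$A=E+G,\qquad B=F+G,\qquad E+F+G\le I.$$
Put $A^\sim=\{C\in\mathcal E:C\sim A\}$. An effect is *scalar* if it is a multiple of $I$.

**Theorem 1.** *For $A,B\in\mathcal E$ the following are equivalent.*

1. *$B\in\{A,A^\perp\}$, or both $A$ and $B$ are scalar.*
2. *$A^\sim=B^\sim$.*
3. *$A$ and $B$ coexist with the same finite-rank effects.*
4. *$A$ and $B$ coexist with the same rank-one effects.*

**Theorem 2.** *Let $\phi:\mathcal E\to\mathcal E$ be a bijection such that $A\sim B\iff\phi(A)\sim\phi(B)$. Then there are a unitary or antiunitary operator $U$ on $H$ and a bijection $g$ of $[0,1]$ such that*
$$\{\phi(A),\phi(A^\perp)\}=\{UAU^*,UA^\perp U^*\}\quad(A\text{ non-scalar}),\qquad \phi(tI)=g(t)I\quad(0\le t\le1).$$
*Conversely, every map of this form preserves coexistence in both directions.*

### Previous work

Theorem 2 and the equivalence (1)⇔(2) are the main results of Gehér and Šemrl [4]. They proved the equivalence with (3) for separable $H$, and with (4) for finite-dimensional $H$. They asked whether (4) suffices in general.

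Their proof of Theorem 1 starts with a computation for effects with two eigenvalues. It reaches separable spaces by spectral approximation and functional calculus, and then treats non-separable spaces. They prove Theorem 2 first in dimension two, using Gehér's theorem on maps preserving the angle $\pi/4$ [3]. In higher dimensions they combine that case with Uhlhorn's theorem [7], passing from projections to effects with finite spectrum, and then to arbitrary effects in the separable and non-separable cases.

To my knowledge, these are the only existing proofs. Mori and Šemrl [6] replace bijectivity by continuity in finite dimensions, but their argument uses (1)⇔(2) and the two-dimensional case of Theorem 2.

### What is new

* Theorem 1 follows at once from a linear independence statement (Lemma 3), proved by looking at a pole of a rational function. This gives (3) and (4) in every dimension.
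* We recognise the rank-one effects, up to complement, from coexistence in every dimension (Section 4). We then show directly that $\phi$ induces a map preserving transition probabilities (Section 5).

Thus no separate two-dimensional theorem, spectral approximation or reduction to separable spaces is needed. The theorems of Uhlhorn and Gehér are both replaced by the classical result that they strengthen. See [2] for an elementary proof of it.

**Wigner's theorem.** *A bijection of the set of rank-one projections on $H$ that preserves $\operatorname{tr}PQ$ has the form $P\mapsto UPU^*$, with $U$ unitary or antiunitary.*

We keep four ideas from [4]: testing coexistence by strength functions, the relation $\prec$ in Lemma 4, and two devices used there in dimension two, namely chains of coexistence sets and an auxiliary projection with transition probability $1/2$ to two given ones. No result of [4] is assumed.

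Sections 2–5 contain the complete proofs. Section 6 gives two by-products.

## 2. Preliminaries

The facts in this section are known [1, 4, 5]. We include their proofs.

Write $A\equiv B$ if $A^\sim=B^\sim$. A projection is *nontrivial* if it is not $0$ or $I$. For a unit vector $x$, let $P_x$ be the projection onto $\mathbb Cx$.

### Coexistence

The relation $\sim$ is symmetric. Taking $M=G$ and $N=F$ in its definition gives
$$A^\sim=\{M+N:\ 0\le M\le A,\ 0\le N\le A^\perp\}.\tag{1}$$

**(F1)** *We have $A\equiv A^\perp$. Also $A^\sim\subseteq(cA+dI)^\sim$ whenever $c,d\ge0$ and $c+d\le1$.*

The first claim is clear from (1). For the second, if $C\sim A$, then $C^\sim$ is convex by (1) and contains $A$, $I$ and $0$.

**(F2)** *Commuting effects coexist. An effect coexistent with a projection commutes with it. Hence $A^\sim=\mathcal E$ if and only if $A$ is scalar.*

If $AB=BA$, take $M=AB$ and $N=A^\perp B$. If $A=P$ is a projection, then $M=PMP$ and $N=P^\perp NP^\perp$ in (1), and both commute with $P$.

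**(F3)** *If $P$ is a projection and $P^\sim\subseteq A^\sim$, then $A=aP+bP^\perp$ for some $a,b\in[0,1]$.*

By (F2), $A$ commutes with $P_x$ for every unit vector $x\in\operatorname{ran}P\cup\ker P$. All these vectors are therefore eigenvectors, so $A$ is scalar on each of the two subspaces.

**(F4)** *Let a nontrivial projection $R$ commute with $A$ and $B$. Write $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ on $\operatorname{ran}R\oplus\ker R$. Then $A^\sim\cap R^\sim=B^\sim\cap R^\sim$ if and only if $A_1\equiv B_1$ and $A_2\equiv B_2$.*

Indeed, $A^\sim\cap R^\sim=\{C_1\oplus C_2:C_1\sim A_1,\ C_2\sim A_2\}$. For one inclusion use (F2) and compress $M,N$ in (1) to the two summands. For the other take direct sums.

### Strength functions

For a bounded operator $A\ge0$ and a vector $x\ne0$, the Busch–Gudder *strength* [1] is
$$\lambda_A(x)=\max\{t\ge0:\ t|\langle y,x\rangle|^2\le\langle Ay,y\rangle\text{ for all }y\in H\}.$$
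Clearly $\lambda_{cA}=c\lambda_A$ for $c\ge0$, and $\lambda_A$ is determined by its values on unit vectors. For a unit vector $x$, it is the largest $t$ with $tP_x\le A$, so $\lambda_A(x)\le\langle Ax,x\rangle$.

Put $V_A=\operatorname{ran}A^{1/2}$. Define a positive definite quadratic form on $V_A$ by $q_A(A^{1/2}w)=\|w\|^2$ for $w\in\overline{V_A}=(\ker A)^\perp$. Then
$$\lambda_A(x)=\begin{cases}1/q_A(x),&x\in V_A,\\0,&x\notin V_A.\end{cases}\tag{2}$$
To see this, let $t>0$. The inequality defining $\lambda_A(x)$ says that $A^{1/2}y\mapsto\langle y,x\rangle$ is a well-defined functional of norm at most $t^{-1/2}$. By the Riesz representation theorem, this means that $x=A^{1/2}w$ for some $w\in\overline{V_A}$ with $\|w\|^2\le1/t$.

Moreover,
$$\lambda_A\le\lambda_B\ \Longrightarrow\ A\le B.\tag{3}$$
Indeed, if $x=Ay\ne0$, then $q_A(x)=\langle Ay,y\rangle$, so
$$\langle Ay,y\rangle=\lambda_A(x)|\langle y,x\rangle|^2\le\lambda_B(x)|\langle y,x\rangle|^2\le\langle By,y\rangle.$$

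For an effect $A$ put $\tau_A=\lambda_A+\lambda_{A^\perp}$. This is at most $1$ on unit vectors. Positive operators below $tP_x$ are multiples of $P_x$, so (1) gives
$$tP_x\sim A\iff t\le\tau_A(x)\qquad(\|x\|=1,\ 0\le t\le1).\tag{4}$$

## 3. Proof of Theorem 1

Given finitely many nonzero linear or quadratic forms on a real vector space, there is a point where none vanishes: restrict to a finite-dimensional subspace on which all are nonzero, and consider their product. In particular, a real or complex vector space is not a finite union of proper subspaces.

**Lemma 3.** *The strength functions of pairwise non-proportional nonzero positive operators are linearly independent.*

*Proof.* Suppose that $\sum_{i=1}^nc_i\lambda_{A_i}=0$, with $n\ge1$ and all $c_i\ne0$. Write $V_i=V_{A_i}$ and $q_i=q_{A_i}$. Number the operators so that $V=V_1$ is maximal under inclusion among the $V_i$, and $V_i=V$ exactly for $i\le m$. For $i>m$, the subspace $V\cap V_i$ is proper in $V$. Choose a nonzero $x\in V$ outside all these subspaces.

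By (2) and (3), the forms $q_2,\dots,q_m$ are not proportional to $q_1$. Hence we can choose a nonzero $y\in V$ with
$$q_1(x)q_i(y)-q_i(x)q_1(y)\ne0\qquad(2\le i\le m).$$
For $i\le m$, the function $p_i(s)=q_i(x+sy)$ is a nonnegative polynomial of degree two in $s\in\mathbb R$. By the choice of $y$, none of $p_2,\dots,p_m$ is proportional to $p_1$.

The line $x+\mathbb Ry$ meets $\{0\}$, and each $V_i$ with $i>m$, in at most one point. So (2) gives
$$\sum_{i=1}^m\frac{c_i}{p_i(s)}=0$$
for all but finitely many real $s$, and hence as an identity of rational functions.

Let $z\in\mathbb C$ be a root of $p_1$. A nonnegative real quadratic vanishing at $z$ is a multiple of $(s-z)(s-\bar z)$, also when $z$ is real. Thus $z$ is a pole of the first summand and of no other, a contradiction. ∎

*Proof of Theorem 1.* Condition 1 implies condition 2 by (F1) and (F2), and the implications 2⇒3⇒4 are trivial. Assume condition 4. By formula (4),
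$$\lambda_A+\lambda_{A^\perp}=\lambda_B+\lambda_{B^\perp}.$$
Suppose that one of the effects, say $A$, is non-scalar. Then $A$ and $A^\perp$ are nonzero and non-proportional. Collect the terms belonging to proportional operators, using $\lambda_{cA}=c\lambda_A$. By Lemma 3, one of $B,B^\perp$ is a multiple of $A$, the other is a multiple of $A^\perp$, and both factors equal $1$. ∎

## 4. Recognising rank-one effects

We recognise, in terms of $\sim$ alone, first the projections, then their multiples, and finally the multiples of rank one.

For non-scalar effects $A,B$, write $B\prec A$ if for every non-scalar $C\sim B$ there is a non-scalar $D\sim A$ with $C^\sim\subseteq D^\sim$. The following criterion is due to Gehér and Šemrl [4, Lemma 4.2]. We give a shorter proof.

**Lemma 4.** *A non-scalar effect $A$ is a projection if and only if $B\prec A$ implies $B\equiv A$.*

*Proof.* Let $A=P$ be a projection and let $B\prec P$. Take a unit vector $x\in\operatorname{ran}B\cup\operatorname{ran}B^\perp$. By (2) and (4), $tP_x\sim B$ for some $t>0$. So there is a non-scalar $D\sim P$ with $P_x^\sim\subseteq(tP_x)^\sim\subseteq D^\sim$. By (F3), $D=aP_x+bP_x^\perp$ with $a\ne b$. Since $D$ commutes with $P$, so does $P_x$. Therefore
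$$\operatorname{ran}B\cup\operatorname{ran}B^\perp\subseteq\operatorname{ran}P\cup\ker P.$$
Each subspace on the left lies in one of those on the right. They lie in different ones, because together they span $H$. After interchanging $B$ and $B^\perp$ if necessary, $PB=B$ and $PB^\perp=0$. Adding these gives $P=B$.

Conversely, suppose that $A$ satisfies the condition. Choose $c$ with $\min\sigma(A)<c<\max\sigma(A)$. The spectral projection $P$ of $A$ for $[c,1]$ is nontrivial. With $\varepsilon=\min\{c,1-c\}$, we have $\varepsilon P\le A$ and $\varepsilon P^\perp\le A^\perp$. If $C\sim P$, then $C$ commutes with $P$, so $\varepsilon C=\varepsilon CP+\varepsilon CP^\perp$ coexists with $A$ by (1). Also $C^\sim\subseteq(\varepsilon C)^\sim$. Thus $P\prec A$. It follows that $P\equiv A$, and $A\in\{P,P^\perp\}$ by Theorem 1. ∎

For a nontrivial projection $P$, consider the following families, ordered by inclusion:
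$$\mathcal T_P=\{A^\sim:\ P^\sim\subsetneq A^\sim\subsetneq\mathcal E\},\qquad \mathcal L_P=\{(tP)^\sim:\ 0<t<1\}.$$
By (F1) and Theorem 1, $\mathcal L_P\subseteq\mathcal T_P=\mathcal T_{P^\perp}$.

If $P,Q$ are nontrivial projections and $s,t\in(0,1)$, then $sP\equiv tQ$ forces $sP=tQ$. This follows from Theorem 1, since $I-tQ$ is invertible and $sP$ is not. Hence $t\mapsto(tP)^\sim$ is strictly decreasing, and the chains $\mathcal L_P$ are pairwise disjoint.

**Lemma 5.** *The maximal downward closed chains in $\mathcal T_P$ are exactly $\mathcal L_P$ and $\mathcal L_{P^\perp}$.*

*Proof.* Let $A^\sim\in\mathcal T_P$. By (F3), $A=aP+bP^\perp$, where $a\ne b$ and $\{a,b\}\ne\{0,1\}$.

First suppose that $A^\sim\subseteq(tP)^\sim$ with $0<t<1$. We claim that $b\in\{0,1\}$. Choose unit vectors $e\in\operatorname{ran}P$ and $e'\in\ker P$, and put $x=\sqrt{1-\varepsilon}\,e+\sqrt\varepsilon\,e'$ for $0<\varepsilon<1$. If $0<b<1$, then by (2), as $\varepsilon\to0$,
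$$\lambda_A(x)=\frac{ab}{(1-\varepsilon)b+\varepsilon a}\to a,\qquad\text{and likewise}\quad\lambda_{A^\perp}(x)\to1-a.$$
So $\tau_A(x)\to1$. But $x\notin\operatorname{ran}P$, so (4) and (2) give
$$\tau_A(x)\le\tau_{tP}(x)=\lambda_{I-tP}(x)\le\langle(I-tP)x,x\rangle\to1-t.$$
This contradiction proves the claim. Hence $A$ or $A^\perp$ is a multiple of $P$, and $A^\sim\in\mathcal L_P$.

Thus $\mathcal L_P$ is downward closed, and so is $\mathcal L_{P^\perp}$. As they are disjoint, no member of one is comparable with a member of the other.

Now suppose that $A^\sim$ belongs to neither chain. Then $a,b\in(0,1)$, and after passing to $A^\perp$ if necessary, $b<a$. Put $s=(a-b)/(1-b)$ and $t=(a-b)/a$. Both lie in $(0,1)$, and
$$A=(1-b)\,sP+bI,\qquad A^\perp=a\,tP^\perp+(1-a)I.$$
By (F1), $A^\sim$ contains the two incomparable sets $(sP)^\sim$ and $(tP^\perp)^\sim$. So it belongs to no downward closed chain. ∎

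**Lemma 6.** *Let $P$ be a nontrivial projection and $0<t<1$. Then $\operatorname{rank}P\ge2$ if and only if there are an effect $B$ and nontrivial projections $R,S\in P^\sim\cap B^\sim$, with $R\not\equiv P$ and $S\not\equiv P$, such that*
$$B^\sim\cap R^\sim=(tP)^\sim\cap R^\sim,\qquad B^\sim\cap S^\sim=P^\sim\cap S^\sim.$$

*Proof.* If $\operatorname{rank}P\ge2$, write $P=R+S$ with $R,S$ nonzero, mutually orthogonal projections, and put $B=R+tS$. The effects $B$ and $tP$ agree on $\ker R$ and are scalar on $\operatorname{ran}R$. The effects $B$ and $P$ agree on $\ker S$ and are scalar on $\operatorname{ran}S$. Both equalities follow from (F4).

Conversely, suppose that such $B,R,S$ exist for $P=P_e$. Then $e$ is an eigenvector of $R$ and of $S$. Replacing these by their complements if necessary, assume that $Re=Se=e$. Since $R\ne P$, the restriction of $tP$ to $\operatorname{ran}R$ is non-scalar. By (F4) and Theorem 1, $B$ agrees on $\operatorname{ran}R$ with $tP$ or with $I-tP$. So $Be\in\{te,(1-t)e\}$. The same argument on $\operatorname{ran}S$ gives $Be\in\{e,0\}$, a contradiction. ∎

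## 5. Proof of Theorem 2

A map of the stated form satisfies $\phi(A)\equiv UAU^*$ for every $A$, by (F1) and (F2). This proves the converse assertion.

Now let $\phi$ be a bijection preserving coexistence in both directions, so that $\phi(A^\sim)=\phi(A)^\sim$. By (F2), $\phi$ permutes the scalar effects, which defines $g$.

**Step 1. The induced map on rank-one projections.** By Lemma 4, $\phi$ permutes the nontrivial projections. For each such $P$, it induces an order isomorphism from $\mathcal T_P$ onto $\mathcal T_{\phi(P)}$. By Lemma 5, it carries $\mathcal L_P$ onto $\mathcal L_{\widehat P}$ for a unique $\widehat P\in\{\phi(P),\phi(P)^\perp\}$. The same applies to $\phi^{-1}$, so $P\mapsto\widehat P$ is a bijection of the nontrivial projections.

Parametrise the chains by $t=1/(1+u)$ with $u>0$. We obtain increasing bijections $f_P$ of $(0,\infty)$ such that
$$\phi(P)\equiv\widehat P,\qquad\phi\Big(\frac P{1+u}\Big)\equiv\frac{\widehat P}{1+f_P(u)}.\tag{5}$$
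The criterion in Lemma 6 involves only coexistence, nontrivial projections, and the sets $P^\sim$ and $(tP)^\sim$. Hence $P$ has rank one if and only if $\widehat P$ does.

For the rest of the proof all projections have rank one, and $(P|Q)=\operatorname{tr}PQ$. Let $P\ne Q=P_x$ and $A=P/(1+u)$. Then $\lambda_A(x)=0$ and $(A^\perp)^{-1}=I+P/u$, so $\tau_A(x)=(1+(P|Q)/u)^{-1}$. By (4),
$$\frac P{1+u}\sim\frac Q{1+v}\iff(P|Q)\le uv.$$
Consequently, for $P\ne Q$ and all $u,v>0$,
$$(P|Q)\le uv\iff(\widehat P|\widehat Q)\le f_P(u)f_Q(v).$$
In particular, $(P|Q)=0$ if and only if $(\widehat P|\widehat Q)=0$. In the non-orthogonal case, fix $u$ and compare the least admissible $v$ on the two sides. This gives
$$(\widehat P|\widehat Q)=f_P(u)f_Q(v)\qquad\text{whenever }(P|Q)=uv\in(0,1).\tag{6}$$

We also have
$$(\widehat P_1|\widehat Q)+(\widehat P_2|\widehat Q)=1\qquad\text{whenever }P_1\perp P_2\text{ and }Q\le P_1+P_2.\tag{7}$$
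To see this, extend $P_1,P_2$ to a maximal orthogonal family. Its image is again a maximal orthogonal family, and $\widehat Q$ is orthogonal to all its members except possibly $\widehat P_1,\widehat P_2$. So (7) is Parseval's identity.

**Step 2. All the $f_P$ coincide.** Suppose that $(P_1|Q_1)=1/2$. Let $P_2,Q_2$ be the orthogonal complements of $P_1,Q_1$ within the plane spanned by their ranges. All four numbers $(P_i|Q_j)$ equal $1/2$, so (6) gives
$$(\widehat P_i|\widehat Q_j)=f_{P_i}(1)f_{Q_j}(1/2)\qquad(i,j=1,2).$$
The two rows of this matrix are proportional. By (7), all its row and column sums are $1$. So the rows are equal and every entry is $1/2$. Using (6) again, we conclude that
$$f_P(u)\,f_R\Big(\frac1{2u}\Big)=\frac12\qquad\text{for all }u>0,\text{ whenever }(P|R)=\frac12.\tag{8}$$

Given any $P,Q$, write $P=P_e$ and $Q=P_{\alpha e+\beta e'}$, with $e,e'$ orthonormal and $\alpha,\beta$ real. Then $R=P_{(e+ie')/\sqrt2}$ satisfies $(P|R)=(Q|R)=1/2$. By (8), $f_P=f_Q$. Call this common function $f$.

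**Step 3. The function $f$ is the identity.** Given $u,v>0$, choose $P_1\perp P_2$ and $Q\le P_1+P_2$ with $(P_1|Q)=u/(u+v)$ and $(P_2|Q)=v/(u+v)$. By (6) and (7),
$$\big(f(u)+f(v)\big)\,f\Big(\frac1{u+v}\Big)=1.$$
Since $f$ is an increasing bijection of $(0,\infty)$, it is continuous and $f(0+)=0$. Letting $v\to0$ gives $f(u)f(1/u)=1$. Hence $f(1)=1$, and the displayed equation becomes $f(u)+f(v)=f(u+v)$. Therefore $f(u)=u$.

**Step 4. Conclusion.** By (6) and the preservation of orthogonality, $(\widehat P|\widehat Q)=(P|Q)$ for all $P,Q$. Wigner's theorem gives a unitary or antiunitary $U$ with $\widehat P=UPU^*$. By (5), $\phi(C)\equiv UCU^*$ for every rank-one effect $C$. So for every such $C$ and every $A\in\mathcal E$,
$$C\sim A\iff\phi(C)\sim\phi(A)\iff C\sim U^*\phi(A)U.$$
For non-scalar $A$, Theorem 1 now gives $\phi(A)\in\{UAU^*,UA^\perp U^*\}$. The same holds for $\phi(A^\perp)$, which differs from $\phi(A)$. This proves Theorem 2. ∎

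## 6. Two by-products

The first is due to Molnár [5] for $\dim H\ge3$, and to Gehér and Šemrl [4] for $\dim H=2$. Unlike the proof in [4], ours does not need Ludwig's theorem on ortho-order automorphisms.

**Corollary 7.** *If the map $\phi$ in Theorem 2 also preserves order in both directions, then $\phi(A)=UAU^*$ for all $A\in\mathcal E$.*

*Proof.* We may assume that $U=I$. As $\phi(0)=0$, the map $\phi$ permutes the nonzero scalar effects. For $0<t<1$, the effect $I-tP_x$ dominates a nonzero scalar effect, whereas $tP_x$ does not. Hence $\phi(tP_x)=tP_x$. It follows that $\lambda_{\phi(A)}=\lambda_A$, so $\phi(A)=A$ by (3). ∎

Theorem 1 answers the first question in [4, Section 6]. The second asks whether the following statement, proved there in finite dimensions, holds in general.

**Proposition 8.** *In every dimension at least two, $A^\sim$ is minimal under inclusion among the sets $B^\sim$, $B\in\mathcal E$, if and only if $0,1\in\sigma(A)$.*

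*Proof.* Both conditions fail for scalar $A$, so let $A$ be non-scalar. If $1\notin\sigma(A)$, then $(A/\|A\|)^\sim\subsetneq A^\sim$ by (F1) and Theorem 1. If $0\notin\sigma(A)$, apply this to $A^\perp$.

Now let $0,1\in\sigma(A)$, so that $V_A$ and $V_{A^\perp}$ are proper subspaces of $H$. Suppose that $B^\sim\subseteq A^\sim$. Then $\tau_B\le\tau_A$ by (4), and (2) gives
$$V_B\cup V_{B^\perp}\subseteq V_A\cup V_{A^\perp}.$$
Since $V_B+V_{B^\perp}=H$, we may assume, after passing to $B^\perp$ if necessary, that $V_B\subseteq V_A$ and $V_{B^\perp}\subseteq V_{A^\perp}$. For the same reason there is $y\in V_B\setminus V_{A^\perp}$.

Let $x\in V_B$. For all but at most one real $s$, the vector $z=x+sy$ lies outside $V_{A^\perp}$. For these $s$,
$$\lambda_B(z)\le\tau_B(z)\le\tau_A(z)=\lambda_A(z),$$
that is, $q_A(x+sy)\le q_B(x+sy)$. Letting $s\to0$ gives $q_A(x)\le q_B(x)$. Thus $\lambda_B\le\lambda_A$, and $B\le A$ by (3). Symmetrically, $B^\perp\le A^\perp$. Hence $B=A$. ∎
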